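\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
\begin{LARGE}
{\bf The Best-balanced Pencil:}

\smallskip
{\bf A Sharp Quantum Law for the Tipping Time}
\end{LARGE}

\smallskip
\begin{small}
{\bf Claude. Autonomous unpublished manuscript}
\end{small}
\end{center}

\smallskip

{\sc ABSTRACT.}
\begin{small}
How long can a pencil stand on its tip if we may prepare it in any quantum state?
The familiar answer, just under four seconds, comes from inserting the uncertainty
principle into the classical motion. We solve the optimisation problem itself for the
nonlinear planar pendulum. The greatest probability of finding the pencil upright at a
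given time is the leading eigenvalue of Slepian's concentration problem, up to an
explicit error. For the pencil of Lynch (2014), this error is below $10^{-6}$ during the
fall, and the limit is $7.4$ seconds, twice the familiar one. We find the sharp constants
in the longest balancing time and the greatest mean time. For release from rest, we show
that the optimal probability drops in two steps, the first of them at the familiar time.
\end{small}

\section*{Modelling a quantum pencil}

Following Lynch (2014), we replace the pencil by a mass $m$ on a light rod of length
$\ell$, pivoted at the table and moving in a vertical plane. Let $x$ be the angle from
the upward vertical, and measure time in units of $\tau=\sqrt{\ell/g}$. The wave function
evolves by
\[
U(t)=\ee^{-\ii tH/h},\qquad H=-\frac{h^2}{2}\partial_x^2+V(x),\qquad
h=\frac{\hbar\tau}{m\ell^2}\,.
\]
Lynch's version of the argument of Morin (2008) estimates the longest time to reach one
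radian as $\frac12\log(2/h)$. We shall replace this estimate by an optimum over all states.

Fix angles $0<a\le b<\pi/2$. The pencil starts in a normalised state $\psi$ supported in
$[-a,a]$, and counts as \emph{upright} when $|x|\le b$. We study
\[
P_\psi(t)=\int_{-b}^{b}|U(t)\psi|^2\,\dd x
\qquad\mbox{and}\qquad
P_*(t)=\sup_\psi P_\psi(t)\,.
\]
No condition is placed on the energy or smoothness of $\psi$. Upper bounds extend to
mixed states by averaging.

On $[-b,b]$ we keep the exact potential, $V=\cos x-1$. A fallen pencil should not get up
again, so we continue $V$ downhill to the whole line. Any smooth even continuation will
do, provided that $q=-V''$ satisfies
\begin{equation}\label{hyp}
\kappa^2\le q\le1,\qquad |q'|\le B,\qquad \int|q''|\,\dd x\le L,\qquad
q=1\ \mbox{ for }|x|\ge R
\end{equation}
for some positive constants. Such continuations exist for every $b<\pi/2$, and the choice
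will affect only the error terms. These involve
\[
\Lambda=\exp\frac{BR}{2\kappa^2},\qquad
M=\frac{5B^2R}{4\kappa^4}+\frac{L}{4\kappa^2},\qquad
\gamma=\Lambda M\sqrt{\frac{h}{8\pi}}\,.
\]
We assume that $\gamma\le1/10$. Limits are taken as $h\to0$ with $a$, $b$ and $V$ fixed,
and $C$ denotes a constant independent of $h$ and $t$. Since the derivatives of $V$ of
order two and higher are bounded, $U(t)$ preserves the Schwartz functions, and is
differentiable in $t$ on that space (Fujiwara, 1979).

\section*{Dynamics of the classical paths}

A classical path satisfies $\ddot X=-V'(X)$. Its derivative $J(s)$ with respect to the
initial velocity solves
\[
\ddot J=q(X(s))J,\qquad J(0)=0,\quad\dot J(0)=1,
\]
so that $t\le J(t)\le\sinh t$. Hence exactly one path joins $X(0)=y$ to $X(t)=x$, and it
depends smoothly on $(t,x,y)$. It minimises the action, which is convex. If $S(t,x,y)$ is
the minimum, then
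\[
S_x=\dot X(t),\qquad S_y=-\dot X(0),\qquad D:=-S_{xy}=1/J(t)\,.
\]

We use two elementary tools. First, $|X|$ is convex in time. If $|X|\le r$ at both ends
of an interval $I$ on which $\ddot X/X\ge k^2$, comparison with a hyperbolic cosine gives
\begin{equation}\label{cosh}
\int_I|X|\,\dd s\le 2r/k\,.
\end{equation}
Second, let $G(s,r)$ be the Dirichlet Green's function of $-\partial_s^2+q$ on $[0,t]$.
If $q\ge k^2$, the maximum principle gives $0\le G(s,r)\le\ee^{-k|s-r|}/(2k)$. A variation
of $q$ produces
\begin{equation}\label{var}
\delta\log J(t)=\int_0^tG(s,s)\,\delta q(s)\,\dd s,\qquad \delta G=-G\,\delta q\,G\,.
\end{equation}
Integrating along the segment between two coefficients $q_1,q_2\ge k^2$, we get
\begin{equation}\label{comp}
\left|\log\frac{J_1(t)}{J_2(t)}\right|\le\frac1{2k}\int_0^t|q_1-q_2|\,\dd s\,.
\end{equation}

\begin{lemma}\label{paths}
Put $\alpha=\sqrt D$. The ratios $\alpha_x/\alpha$ and $\alpha_{xx}/\alpha$ are uniformly
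bounded and, for all $t>0$ and all real $x,y$,
\[
1\le D\sinh t\le\Lambda^2,\qquad
\int_{-\infty}^\infty\left|\frac{\alpha_{xx}}{\alpha}\right|\dd x\le M\,.
\]
\end{lemma}

\pf
The times at which $|X|\le R$ form an interval. On it $1-q(X)\le B|X|$, and off it
$q(X)=1$. By (\ref{cosh}), $\int(1-q(X))\,\dd s\le2BR/\kappa$. Comparison with $q\equiv1$
in (\ref{comp}) gives the bound on $D$.

Now put $\Omega=\log J(t)$, so that
$\alpha_{xx}/\alpha=\frac14\Omega_x^2-\frac12\Omega_{xx}$. Let
\[
j(s)=\partial_xX(s)=J(s)/J(t),\qquad d(s)=q'(X(s))\,j(s)\,.
\]
The maximum principle gives $0\le j(s)\le\ee^{-\kappa(t-s)}$. Differentiating the equation
for $j$ gives $\partial_xj(s)=-\int G(s,r)d(r)j(r)\,\dd r$. So, by (\ref{var}),
\begin{align*}
\Omega_x&=\int G(s,s)\,d(s)\,\dd s,\\
\Omega_{xx}&=\int G(s,s)\,q''(X(s))\,j(s)^2\,\dd s
-\iint G(s,s)\,q'(X(s))\,G(s,r)\,d(r)j(r)\,\dd r\,\dd s\\
&\quad-\iint G(s,r)^2\,d(s)d(r)\,\dd r\,\dd s\,.
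\end{align*}
All these integrals are uniformly bounded.

To integrate over $x$, we change variable to $X(s)$. This is increasing in $x$ with
derivative $j(s)$, so
\[
\int|d(s)|\,\dd x\le2BR,\qquad \int|q''(X(s))|\,j(s)\,\dd x\le L\,.
\]
We also have $G\le1/(2\kappa)$, $\int G(s,r)\,\dd s\le1/\kappa^2$ and
$\int_0^t\ee^{-\kappa(t-s)}\dd s\le1/\kappa$. With $Q=B^2R/\kappa^4$, the first two terms
of $\Omega_{xx}$ therefore have $L^1$ norms at most $L/(2\kappa^2)$ and $Q$. Further,
\[
\int|d(s)d(r)|\,\dd x\le2B^2R\,\ee^{-\kappa(t-\min(s,r))},
\]
and this exponential has double integral at most $2/\kappa^2$. So the third term and
$\Omega_x^2$ each have $L^1$ norm at most $Q$. The total is
$\frac14Q+\frac12\bigl(2Q+L/(2\kappa^2)\bigr)=M$.
\epf

\section*{Summing the quantum corrections}

The Van Vleck approximation to the kernel $K(t,x,y)$ of $U(t)$ is
\[
E(t,x,y)=(2\pi\ii h)^{-1/2}\,\alpha\,\ee^{\ii S/h}\,.
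\]
We need it at times near $\log(1/h)$, when neighbouring paths have separated by a factor
$1/h$. Lemma~\ref{paths} shows that it holds for far longer.

\begin{lemma}\label{vv}
For all $t>0$ and almost all $x,y$,
\[
|K/E-1|\le\rho(t):=9\Lambda\gamma\,(1+t)\,\ee^{6\gamma t}\,.
\]
\end{lemma}

\pf
Differentiating $S_t+\frac12S_x^2+V=0$ in $x$ and $y$ gives $D_t+(S_xD)_x=0$. These two
equations imply
\[
\Bigl(\partial_t+\frac{\ii}{h}H\Bigr)E=-\mathcal R,\qquad
\mathcal R=\frac{\ii h}{2}\,\frac{\alpha_{xx}}{\alpha}\,E\,.
\]
Write $(\sinh s)^{-1/2}=\ee^{-s/2}n(s)$, and note that
$\sqrt2\le n(s)\le\sqrt2+s^{-1/2}$. By Lemma~\ref{paths},
\begin{equation}\label{ER}
1\le\frac{\sqrt{2\pi h}\,|E(s,x,y)|}{\ee^{-s/2}n(s)}\le\Lambda,\qquad
\int|\mathcal R(s,x,y)|\,\dd x\le\gamma\,\ee^{-s/2}n(s)\,.
\end{equation}
As $\alpha_{xx}/\alpha$ is bounded, the operator $\mathcal R(s)$ also maps $L^1$ to $L^2$,
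with norm $O(s^{-1/2})$ for fixed $h$.

Take $\phi\in C_c^\infty$ and a Schwartz function $\chi$. For $s>0$, the function
$E(s)\phi$ and the derivatives occurring in its equation grow at most polynomially in
$x$. We may therefore integrate by parts to get
\[
\frac{\dd}{\dd s}\langle U(s-t)\chi,E(s)\phi\rangle
=-\langle U(s-t)\chi,\mathcal R(s)\phi\rangle\,.
\]
Using the straight line as a trial path, and $0\le-V\le x^2/2$, we find
$0\le S-(x-y)^2/(2s)\le s(x^2+y^2)/2$. Also $s\le J(s)\le\sinh s$. So, for fixed $h$,
$E(s)$ differs from the free kernel by $O(\sqrt s\,(1+x^2+y^2))$ as $s\to0$. The pairing
thus tends to $\langle\chi,U(t)\phi\rangle$, and
\[
U(t)\phi=E(t)\phi+\int_0^tU(t-s)\mathcal R(s)\phi\,\dd s\,.
\]
By density this holds on $L^1\cap L^2$, and we may iterate it. After $k$ iterations the
remainder has $L^2$ norm at most a constant times $\gamma^{k}\int_0^tn^{*k}$. This tends
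to zero, because $n(s)=O(s^{-1/2})$ on $(0,t]$. Hence, by (\ref{ER}),
\[
|K-E|\le\frac{\Lambda\ee^{-t/2}}{\sqrt{2\pi h}}\sum_{k\ge1}\gamma^kn^{*(k+1)}(t)\,.
\]
Now $n*n(t)\le2t+4\sqrt{2t}+\pi\le6(1+t)$, and
\[
\gamma\int_0^\infty n(s)\ee^{-6\gamma s}\dd s\le\frac{\sqrt2}{6}+\sqrt{\frac{\pi\gamma}{6}}\le\frac12\,.
\]
The $k$th term of the sum is therefore at most $6\gamma(1+t)\ee^{6\gamma t}\,2^{1-k}$.
We add these and divide by the lower bound for $|E|$, using $n\ge\sqrt2$.
\epf

\section*{Asymptotic Estimate of the Propagator}

For end points in $[-b,b]$, the action and amplitude reduce to elementary functions. Define
\[
w(x)=2\sin\frac x2,\qquad W(x)=8\sin^2\frac x4,\qquad Z(x)=4\tan\frac x4\,.
\]
Then $V=-w^2/2$ and $W'=w$. The separatrix is $\dot x=\pm w(x)$, and along it
$\dot Z=\pm Z$.

\begin{lemma}\label{kernel}
Let $t\ge t_0:=6+2\log(1/\kappa)$ and $\delta=25\,t\,\ee^{-t}/\kappa$. For $|x|,|y|\le b$,
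\[
K=\sqrt{\frac{Z'(x)Z'(y)}{2\pi\ii h\sinh t}}\;
\exp\left\{\frac{\ii}{h}\Bigl[W(x)+W(y)-\frac{Z(x)Z(y)}{\sinh t}\Bigr]\right\}(1+r),
\]
where
\[
|r|\le\varepsilon(t):=(1+\rho(t))\,\ee^{\zeta(t)}-1,\qquad
\zeta(t)=\delta\Bigl(\frac12+\frac{8\ee^{-t}}{h}\Bigr).
\]
\end{lemma}

\pf
The path stays in $[-b,b]$, since $|X|$ is convex. Along it, write $w=w(X)$ and
\[
\beta=\cos(X/2),\qquad u=w+\dot X,\qquad v=w-\dot X,\qquad \sigma=s-t/2\,.
\]
The equation $\ddot X=\sin X$ becomes $\dot u=\beta u$, $\dot v=-\beta v$. We have
$\sin X/X\ge2/\pi$ and $1-\beta\le X^2/8\le\pi|X|/16$. So (\ref{cosh}) gives
$\int(1-\beta)\,\dd s\le0.78$, and
\[
\nu:=\exp\Bigl(-\int_0^t\beta\,\dd s\Bigr)\le2.2\,\ee^{-t}\,.
\]
The boundary conditions are $u(t)+\nu v(0)=2w(x)$ and $v(0)+\nu u(t)=2w(y)$. Since
$|w|\le\sqrt2$, they imply $|u(t)|,|v(0)|\le3$. Therefore
\begin{equation}\label{uv}
|u|\le6.6\,\ee^{-t/2+\sigma},\qquad |v|\le6.6\,\ee^{-t/2-\sigma},\qquad
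|w|\le6.6\,\ee^{-t/2}\cosh\sigma\,.
\end{equation}

\emph{The amplitude.} Put $Y=(1+\beta)\cosh\sigma$. From $q=1-w^2/2$,
$\dot\beta=-w\dot X/4$ and $\ddot\beta=-\beta w^2/2+\beta uv/4$, we find
\[
\ddot Y-qY=\tfrac14w\,(v\ee^{\sigma}+u\ee^{-\sigma})+\tfrac14\beta uv\cosh\sigma\,.
\]
By (\ref{uv}) and $1+\beta\ge1.7$, the coefficient $\tilde q=\ddot Y/Y$ satisfies
$|\tilde q-q|\le20\,\ee^{-t}$. In particular $\tilde q\ge\kappa^2/4$. For $\tilde q$ we can
solve the equation for $J$ exactly. As $Z'(X)=2/(1+\beta)$, the result is
\[
\tilde J(t)=Y(0)Y(t)\int_0^t\frac{\dd s}{Y^2}
=\frac{\cosh^2(t/2)}{Z'(x)Z'(y)}\int_0^t\frac{Z'(X)^2}{\cosh^2\sigma}\,\dd s\,.
\]
Here
\[
0\le Z'(X)^2-1=\frac{(3+\beta)\,w^2}{4(1+\beta)^3}\le\frac{w^2}{5}\le9\,\ee^{-t}\cosh^2\sigma\,.
\]
So $\tilde J(t)Z'(x)Z'(y)/\sinh t$ lies between $1$ and $1+5t\ee^{-t}$. By (\ref{comp})
with $k=\kappa/2$, we have $|\log(J/\tilde J)|\le20t\ee^{-t}/\kappa$. Together these give
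\begin{equation}\label{D}
\left|\log\frac{D\sinh t}{Z'(x)Z'(y)}\right|\le\delta\,.
\end{equation}

\emph{The phase.} For $t\ge t_0$ we have $\delta\le0.38$, so $\ee^\delta-1\le1.22\,\delta$.
Integrate $S_{xy}=-D$ from the origin, where $S=0$. Since $Z(b)^2\le2.75$, we get
\[
\Bigl|S(t,x,y)-S(t,x,0)-S(t,0,y)+\frac{Z(x)Z(y)}{\sinh t}\Bigr|\le7\delta\,\ee^{-t}\,.
\]
When $x=0$, the boundary condition is $u(t)=-\nu v(0)$, and so
\[
|w(y)-S_y|=|u(0)|\le3\nu^2\le15\,\ee^{-2t}\,.
\]
Thus $|S(t,0,y)-W(y)|\le24\,\ee^{-2t}$. By time reversal the same bound holds for
$S(t,x,0)-W(x)$. As $48\,\ee^{-2t}\le\delta\ee^{-t}$, the total error in $S$ is at most
$8\delta\ee^{-t}$. Combining this with (\ref{D}) and Lemma~\ref{vv} completes the proof.
\epf

\section*{Solution in Prolate Functions}

For a unit vector $f\in L^2(-1,1)$, put
$\hat f(k)=(2\pi)^{-1/2}\int_{-1}^1f(\eta)\ee^{-\ii k\eta}\dd\eta$, and define
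\[
\lambda(c)=\max_f\int_{-c}^c|\hat f|^2\,\dd k=\|F_c\|^2,\qquad
F_cf(\xi)=\sqrt{\frac{c}{2\pi\ii}}\int_{-1}^1\ee^{-\ii c\xi\eta}f(\eta)\,\dd\eta\,,
\]
where $F_c$ acts on $L^2(-1,1)$. This is the concentration problem of Slepian and Pollak
(1961); see also Landau and Pollak (1961). The function $\lambda$ increases continuously
and strictly from $0$ to $1$. The maximiser is the first prolate spheroidal function,
which is real and is an eigenfunction of $F_c$. Since $|\hat f|^2\le1/\pi$, we have
$\lambda(c)\le2c/\pi$.

Every initial state of the pencil is $\psi=I_af$ for exactly one $f$, where $I_a$ is the
unitary map onto $L^2(-a,a)$ given by
\[
I_af(y)=\ee^{-\ii W(y)/h}\sqrt{\frac{Z'(y)}{Z(a)}}\;f\Bigl(\frac{Z(y)}{Z(a)}\Bigr).
\]
For smooth $f$, the phase factor sends the pencil up the separatrix towards the vertical.
The next lemma shows that such states stay upright at early times. In it we extend $w$ to
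the line as $\mathrm{sgn}(x)\sqrt{-2V}$, and put $\hat u=-\ii h\partial_x+w$.

\begin{lemma}\label{early}
Let $\psi$ be a smooth unit vector supported in $[-a',a']$, where $a'<b$, and put
$r_0=\|\hat u\psi\|+h\sup|w''|$. Then, for $t\ge0$,
\[
1-P_\psi(t)\le\frac{r_0^2\,\ee^{2t}}{(b-a')^2},\qquad
\|xU(t)\psi\|\le b\,\ee^{-\kappa t}+r_0\ee^t\,.
\]
If $\psi=I_af$ for a fixed $f\in C_c^\infty(-1,1)$, then $r_0=O(h)$.
\end{lemma}

\pf
From (\ref{hyp}) we have $xw\ge\kappa x^2$. Also $(V'^2)'=-2qV'\le(w^2)'$ for $x>0$, so
$0\le w'\le1$. The identity $ww''=q-w'^2$ then shows that $w''$ is bounded. Write
$\psi_t=U(t)\psi$. Since
\[
\frac{\ii}{h}[H,\hat u]=w'\hat u-\frac{\ii h}{2}w'',
\]
Gronwall's inequality gives $\|\hat u\psi_t\|\le r_0\ee^t$. For $\chi=(|x|-a')_+$ or
$\chi=x$, the continuity equation gives
\[
\frac12\frac{\dd}{\dd t}\|\chi\psi_t\|^2
=\mathrm{Re}\langle\chi\chi'\psi_t,\hat u\psi_t\rangle-\langle\psi_t,\chi\chi'w\,\psi_t\rangle\,.
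\]
In the first case $\chi\chi'w\ge0$, so $\|\chi\psi_t\|\le r_0\ee^t$, and Chebyshev's
inequality applies. In the second case $\chi\chi'w\ge\kappa\chi^2$, which gives the other
bound. Finally, $\hat u\,\ee^{-\ii W/h}=\ee^{-\ii W/h}(-\ii h\partial_x)$.
\epf

We can now state the main result. It depends on the single parameter
\[
c=c(t)=\frac{Z(a)Z(b)}{h\sinh t}=\frac{16\tan(a/4)\tan(b/4)}{h\sinh t}\,.
\]

\begin{theorem}\label{main}
For $t\ge t_0$ and every initial state $\psi=I_af$,
\begin{equation}\label{law}
\left|\sqrt{P_\psi(t)}-\Bigl(\int_{-c}^c|\hat f|^2\,\dd k\Bigr)^{1/2}\right|
\le\sqrt{\frac{2c}{\pi}}\;\varepsilon(t)\,.
\end{equation}
Consequently
\begin{equation}\label{opt}
\bigl|\sqrt{P_*(t)}-\sqrt{\lambda(c)}\bigr|\le\sqrt{2c/\pi}\;\varepsilon(t)\,.
\end{equation}
Moreover, uniformly for $t\ge0$,
\[
P_*(t)=\lambda(c(t))+O\bigl(h^{2/5}\log(1/h)\bigr).
\]
\end{theorem}

\pf
Let $\Pi$ and $\Theta$ be the projections onto $L^2(-a,a)$ and $L^2(-b,b)$. Let
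$\bar I_b$ be $I_b$ with the sign of its phase reversed. By Lemma~\ref{kernel}, the
operator $\bar I_b^{\,*}\Theta U(t)I_a$ has the kernel of $F_c$ multiplied by $1+r$.
Bounding the error by its Hilbert--Schmidt norm, we get
\begin{equation}\label{op}
\|\Theta U(t)\Pi-\bar I_bF_cI_a^*\|\le\sqrt{2c/\pi}\;\varepsilon(t)\,.
\end{equation}
This gives (\ref{law}) and (\ref{opt}).

Suppose that $c\le h^{-1/5}$. Then $\ee^{-t}\le Chc\le Ch^{4/5}$ and
$\zeta\le Ct\ee^{-t}(1+c)\to0$. Hence $\varepsilon\le C(\rho+\zeta)$, and
\[
\sqrt c\,\varepsilon\le C(1+t)\,\ee^{-(1/2-6\gamma)t}+Ch^{1/2}\log(1/h)
\le Ch^{2/5}\log(1/h)\,.
\]
If instead $c\ge h^{-1/5}$, then $h\ee^t\le Ch^{1/5}$. Fix a unit
$f\in C_c^\infty(-1,1)$. Lemma~\ref{early} gives $1-P_*\le Ch^{2/5}$, and Plancherel's
theorem gives $1-\lambda(c)\le\|f'\|^2/c^2\le Ch^{2/5}$.
\epf

The probability falls through $\lambda(1)$ at the time
\[
T=\log\frac{2Z(a)Z(b)}{h}=\log\frac{32\tan(a/4)\tan(b/4)}{h}\,,
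\]
to within $o(1)$. Inequality (\ref{opt}) also controls the exponential tail. For bounded
$c$, the ratio $\lambda(c)/c$ is bounded below, so $P_*/\lambda(c)\to1$ as long as
$t=o(h^{-1/2})$.

Let us insert Lynch's values $m=0.1\,$kg, $\ell=0.1\,$m, $\tau=0.1\,$s and $b=1$. They
give $h=1.055\times10^{-32}$. We can satisfy (\ref{hyp}) with $\kappa=\frac12$, $B=1$,
$R=2$ and $L=8$: just beyond $x=1$, turn $q$ upwards and let it rise to $1$. Then
$\Lambda=\ee^4$, $M=48$ and $\gamma<5.4\times10^{-14}$. For $49.9\le t\le100$ we find
$\rho<3\times10^{-9}$ and $\zeta<9\times10^{-8}$, so $\varepsilon<10^{-7}$. At those times,
$|P_*-\lambda(c)|<10^{-6}$ whenever $c\le4$.

For $a=1$ we have $T=74.365$. For Lynch's atomic-scale angle $a=10^{-10}$ we have
$T=51.318$. Taking $\lambda$ from the table of Slepian and Pollak, we obtain the
following times.

\begin{center}
\begin{tabular}{c|c|c|c}
$c$ & $P_*$ & time for $a=1$ & time for $a=10^{-10}$\\ \hline
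4 & 0.996 & 7.30 s & 4.99 s\\
2 & 0.881 & 7.37 s & 5.06 s\\
1 & 0.573 & 7.44 s & 5.13 s\\
1/2 & 0.310 & 7.51 s & 5.20 s
\end{tabular}
\end{center}

So, with $a=1$, one state leaves the pencil upright after $7.3$ seconds with probability
above $0.99$. After $8$ seconds, $2c/\pi<0.0023$, and no state achieves even $0.003$.

\section*{The Longest Balancing Time}

A good preparation should also keep the pencil up at the intermediate times. For $0<p<1$,
let $T_p$ be the supremum of those $t$ for which some initial state has $P_\psi(s)\ge p$
throughout $0\le s\le t$. We also consider the mean time spent upright,
$\int_0^\infty P_\psi\,\dd t$. Define $c_p$ by $\lambda(c_p)=p$, and put
\[
\mu=\inf_f\int_{-\infty}^\infty|\hat f(k)|^2\log|k|\,\dd k\,,
\]
where $f$ runs over the unit vectors of $L^2(-1,1)$. Thus $2\mu$ is the lowest Dirichlet
eigenvalue on $(-1,1)$ of the logarithmic Laplacian of Chen and Weth (2019). The bound
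$|\hat f|^2\le1/\pi$ gives $\mu\ge\log(\pi/2)-1>-0.55$. A constant $f$ gives
$\mu\le1-\log2-\gamma_{\rm Euler}<-0.27$.

\begin{theorem}\label{times}
As $h\to0$,
\[
T_p=T-\log c_p+o(1),\qquad\quad
\sup_\psi\int_0^\infty P_\psi(t)\,\dd t=T-\mu+o(1)\,.
\]
\end{theorem}

\pf
Let $t_k$ solve $c(t_k)=k$. For fixed $N$, we have $t_k=T-\log k+O(h^2)$ uniformly for
$0<k\le N$. If $\psi=I_af$ with $f\in C_c^\infty(-1,1)$ fixed, and $h$ is small,
Lemma~\ref{early} gives
\begin{equation}\label{short}
1-P_\psi(t)\le C_fN^{-2}\ee^{-2(t_N-t)}\qquad(0\le t\le t_N),
\end{equation}
with $C_f$ independent of $N$.

If $k<c_p$, then $P_*(t_k)\to\lambda(k)<p$, so $T_p\le t_k$ for small $h$. If $k>c_p$,
choose such an $f$ with $\int_{-k}^k|\hat f|^2>p$, and then take $N$ large. We have
$P_\psi>p$ on $[0,t_N]$ by (\ref{short}), and on $[t_N,t_k]$ by (\ref{law}). So
$T_p\ge t_k$ for small $h$. This proves the first formula.

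For the second, (\ref{law}) shows that $P_\psi$ differs from $\int_{-c}^c|\hat f|^2$ by at
most $(2c/\pi)\,\varepsilon(2+\varepsilon)$. For $t\ge t_N$ we have
$c\le N\ee^{-(t-t_N)}$ and $\varepsilon\le C\sqrt h\,(1+t)\ee^{6\gamma t}$. So the integral
of this difference over $t\ge t_N$ tends to zero, uniformly in $f$. Exchanging the order
of integration, we obtain
\begin{equation}\label{mean}
t_N+\int_{t_N}^\infty P_\psi\,\dd t=T-\mathcal E_N(f)+o(1),
\end{equation}
where $\mathcal E_N(f)=\int|\hat f|^2\log\min(|k|,N)\,\dd k$.

The left side of (\ref{mean}) bounds the mean time from above. It remains to check that
$\inf\mathcal E_N\to\mu$ as $N\to\infty$. Clearly $\inf\mathcal E_N\le\mu$. Take
near-minimisers $f_N$. Since $|\hat f_N|^2\le1/\pi$, their mass in $|k|>N'$ is at most
$C/\log N'$ for $1<N'\le N$. They also have a common compact support, so a subsequence
converges in $L^2$ to a unit vector $f$. Each $\mathcal E_{N'}$ is continuous on
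$L^2(-1,1)$, and hence $\mathcal E_{N'}(f)\le\lim_N\inf\mathcal E_N$. Letting
$N'\to\infty$ gives $\mu\le\lim_N\inf\mathcal E_N$.

For the lower bound, choose $f\in C_c^\infty(-1,1)$ that nearly attains $\mu$. This is
possible because a slight contraction of the support, followed by mollification, changes
the integral defining $\mu$ arbitrarily little. By (\ref{short}), the mean time falls
short of the left side of (\ref{mean}) by at most $C_fN^{-2}$. We let $h\to0$ and then
$N\to\infty$.
\epf

For the pencil above, with $a=1$, the value of $\tau(T-\mu)$ lies between $7.46$ and
$7.50$ seconds.

\section*{Release from Rest}

The optimal pencil is launched towards the vertical. Suppose instead that it is released
from rest, by which we mean that $\psi$ is real and so carries no current. This includes
release from the ground state of any static potential that confines it to $[-a,a]$. By
averaging, our upper bound covers the thermal states of such a potential as well. Let
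$P_{\rm rest}(t)$ be the supremum of $P_\psi(t)$ over real initial states, and put
\[
\tilde c(t)=\frac{Z(b)^2}{h\sinh2t}\,.
\]

\begin{theorem}\label{rest}
Uniformly for $t\ge0$,
\[
P_{\rm rest}(t)=\tfrac12\lambda(c(t))+\tfrac12\sqrt{\lambda(\tilde c(t))}+o(1)\,.
\]
\end{theorem}

\pf
Put $A=\Theta U(t)\Pi$. Its complex conjugate is $\bar A=\Theta U(-t)\Pi$, and
$\|A\psi\|=\|\bar A\psi\|$ for real $\psi$. The operator $A^*A+\bar A^*\bar A$ commutes
with conjugation, so $2P_{\rm rest}$ is its norm. This is also the norm of the block matrix
with diagonal entries $AA^*,\bar A\bar A^*$ and off-diagonal entries
$A\bar A^*,\bar AA^*$. Hence
\begin{equation}\label{r1}
P_*\le2P_{\rm rest}\le P_*+\|A\bar A^*\|\,.
\end{equation}
Repeating the argument without $\Pi$, and using Theorem~\ref{main} with $a=b$, we get
\begin{equation}\label{r2}
2P_{\rm rest}\le1+\|\Theta U(2t)\Theta\|=1+\sqrt{\lambda(\tilde c)}+o(1)\,.
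\end{equation}
It suffices to treat sequences $(h,t)$ along which $c$ and $\tilde c$ converge in
$[0,\infty]$. If the limit of $\tilde c$ is positive, then $c\to\infty$. This leaves four
cases.

\emph{(i) $\tilde c\to\infty$.} Here $h\ee^{2t}\to0$. A real bump
$\psi=h^{-1/4}f(x/\sqrt h)$ has $r_0=O(\sqrt h)$. Lemma~\ref{early} gives
$P_{\rm rest}\to1$.

\emph{(ii) $\tilde c$ has a finite positive limit.} The upper bound is (\ref{r2}). For
the lower bound, take a real unit $f\in C_c^\infty(-1,1)$, and put $\phi=I_bf$ and
$\chi=U(t)\phi$. The kernel of $U(t)$ is symmetric, so by Lemma~\ref{kernel}
\[
\int\chi^2\,\dd x=\int\phi\,U(2t)\phi\,\dd x=\langle f,F_{\tilde c}f\rangle+o(1)\,.
\]
Call the modulus of this integral $z$. By taking $f$ close to the prolate function, we
make $\lim z$ as close as we please to $\lim\sqrt{\lambda(\tilde c)}$. Multiply $\phi$ by
a constant phase so that $\int\chi^2=z$. Then $\psi=(\chi+\bar\chi)/\sqrt{2+2z}$ is a real
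unit vector. Since $U(t)\bar\chi=\bar\phi$ is supported in $[-b,b]$,
\[
\|\Theta U(t)\psi\|^2\ge|\langle\bar\chi,\psi\rangle|^2=\tfrac12(1+z)\,.
\]
Now $t\to\infty$ and $h\ee^t\to0$, so $\|x\chi\|\to0$ by Lemma~\ref{early}. Cutting $\psi$
off to $[-a,a]$ therefore changes it by $o(1)$, and gives an admissible state.

\emph{(iii) $\tilde c\to0$ and $c\to\infty$.} Inequalities (\ref{r1}) and (\ref{r2}) give
$P_{\rm rest}\to\frac12$.

\emph{(iv) $c$ has a finite limit.} By (\ref{op}),
\[
\|A\bar A^*\|=\|F_c\,I_a^*\bar I_a\,F_c\|+o(1)\,.
\]
The middle factor is multiplication by $\ee^{2\ii W/h}$, which tends weakly to zero by
the Riemann--Lebesgue lemma. The outer factors converge in norm to a compact operator.
So $\|A\bar A^*\|\to0$, and (\ref{r1}) gives the result.
\epf

The optimal probability thus drops from $1$ to $\frac12$, stays on a plateau, and drops
to $0$ near $T$. Up to $o(1)$, the last time at which it is at least $p$ is
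\[
\frac12\log\frac{2Z(b)^2}{h\,c_{(2p-1)^2}}\quad\mbox{for }p>\tfrac12,
\qquad\quad T-\log c_{2p}\quad\mbox{for }p<\tfrac12\,.
\]
For our pencil with $a=1$, $\tilde c=1$ at $3.72$ seconds, which is Lynch's figure. The
limiting probability at that moment is $0.88$. By (\ref{r2}) and (\ref{opt}), at $4$
seconds no real state has probability above $0.53$.

\section*{Discussion}

Is the limit on balancing a quantum effect? Morin (2008) holds that it is, while Easton
(2007) and Lynch (2014) argue that the fall of a pencil needs no quantum explanation.
Theorem~\ref{main} separates two issues. By (\ref{D}), the classical initial data that are
upright at time $t$ occupy an area $\iint D\,\dd x\,\dd y\sim4hc$ in phase space. This is
$2c/\pi$ Planck cells. The parameter $c$ therefore measures a classical area, and the
logarithm comes from the classical instability. But a classical ensemble can sit wholly
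inside that area, so its best probability is $1$ for ever. The ceiling $\lambda(c)$ is
quantum mechanical.

Lynch's asymptotic time $\log(8/\theta_0)$, for release at a small angle $\theta_0$,
becomes $\log(2Z(b)/\theta_0)$ if we stop at $b$. The best quantum pencil matches this
with $\theta_0=hc_p/Z(a)$. That angle is of order $h$, whereas the usual argument gives
one of order $\sqrt h$. The usual argument places the pencil at rest. A launched pencil
can be spread along the incoming separatrix, and so be very narrow across it.

The quantum pendulum was studied by Cook and Zaidins (1986). Batista and Peternelj (2006)
applied the WKB method to the nonlinear potential, and found a time
$\frac12\log(1/h)+\mathrm{const}$ for a narrow Gaussian. Parrikar (2009) followed
Gaussians with the linearised propagator. Shegelski, Lundeberg and Goodvin (2005) computed
mean tipping times numerically for a rod with a base. These works follow particular states.

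In semiclassical analysis, Schubert, Vallejos and Toscano (2012) describe how a wave packet
spreads on logarithmic time scales, and Blair (2020) proves a Van Vleck formula for general
potentials on such scales. Bony, Fujii\'e, Ramond and Zerzeri (2009) expand the cut-off
propagator near a barrier top at large times, in terms of resonances. They work in any
dimension, with analytic potentials and a cut-off in energy. Our class of potentials is
narrower, but we obtain the operator norm across the whole transition, with no energy
cut-off and with explicit constants.

Correcting the classical kernel by a Duhamel series is the method used by Fujiwara (1979)
for short times. Here the $L^1$ bound of Lemma~\ref{paths} carries it to all times. For a
linearised pencil, the link with prolate functions can be read directly from the exact
kernel. The nonlinear problem requires Lemmas~\ref{vv} and~\ref{kernel}. The expression
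$\frac12(1+\sqrt\lambda)$ comes from the geometry of two subspaces, as in Landau and
Pollak (1961).

Our pencil is planar and isolated, and it neither slips nor bounces. Each probability
refers to one observation, with no measurement before it. The errors in (\ref{law}) and
(\ref{opt}) are explicit, but we have not quantified the $o(1)$ terms in
Theorems~\ref{times} and~\ref{rest}.

\section*{Conclusion}

Over all quantum states, the best chance of finding the pencil upright is asymptotically
$\lambda(c)$, with $c=16\tan(a/4)\tan(b/4)/(h\sinh t)$. The longest balancing time is
$\tau\log(1/h)$ plus a constant that we have determined. The textbook time, half as long,
is the correct limit for a pencil released from rest when better than even odds are
required. A suitable launch keeps Lynch's pencil up for more than seven seconds, and no
preparation gives it an appreciable chance of lasting eight.

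\section*{Sources}
\begin{frenchspacing}

$\bullet$
Batista, M. and J. Peternelj, 2006: Quantum cards and quantum rods.
arXiv:quant-ph/0611036.

$\bullet$
Blair, M. D., 2020: The Van Vleck formula on Ehrenfest time scales and stationary phase
asymptotics for frequency-dependent phases. arXiv:2012.13034.

$\bullet$
Bony, J.-F., S. Fujii\'e, T. Ramond and M. Zerzeri, 2009: Spectral projection, residue of
the scattering amplitude, and Schr\"odinger group expansion for barrier-top resonances.
arXiv:0908.3444.

$\bullet$
Chen, H. and T. Weth, 2019: The Dirichlet problem for the logarithmic Laplacian.
\emph{Comm. Partial Differential Equations}, {\bf 44}, 1100--1139.

$\bullet$
Cook, G. P. and C. S. Zaidins, 1986: The quantum point-mass pendulum.
\emph{Am. J. Phys.}, {\bf 54}, 259--261.

$\bullet$
Easton, D., 2007: The quantum mechanical tipping pencil --- a caution for physics
teachers. \emph{Eur. J. Phys.}, {\bf 28}, 1097--1104.

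$\bullet$
Fujiwara, D., 1979: A construction of the fundamental solution for the Schr\"odinger
equation. \emph{J. Analyse Math.}, {\bf 35}, 41--96.

$\bullet$
Landau, H. J. and H. O. Pollak, 1961: Prolate spheroidal wave functions, Fourier analysis
and uncertainty, II. \emph{Bell Syst. Tech. J.}, {\bf 40}, 65--84.

$\bullet$
Lynch, P., 2014: The not-so-simple pendulum: balancing a pencil on its point.
arXiv:1406.1125.

$\bullet$
Morin, D., 2008: \emph{Introduction to Classical Mechanics: With Problems and Solutions}.
Cambridge University Press.

$\bullet$
Parrikar, O., 2009: Tipping time of a quantum rod. arXiv:0910.0551.

$\bullet$
Schubert, R., R. O. Vallejos and F. Toscano, 2012: How do wave packets spread? Time
evolution on Ehrenfest time scales. arXiv:1112.4056.

$\bullet$
Shegelski, M. R. A., M. Lundeberg and G. L. Goodvin, 2005: Tipping time of a quantum rod.
\emph{Am. J. Phys.}, {\bf 73}, 686--689.

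$\bullet$
Slepian, D. and H. O. Pollak, 1961: Prolate spheroidal wave functions, Fourier analysis
and uncertainty, I. \emph{Bell Syst. Tech. J.}, {\bf 40}, 43--63.

\end{frenchspacing}

\end{document}
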